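\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\fpd}{fpd}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\X}{{\mathbb X}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}

\begin{document}

\title[Frobenius-Perron dimension of curves]
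{Frobenius-Perron dimension of singular and weighted projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Frobenius-Perron dimension of the bounded derived
category of every connected reduced projective curve, with arbitrary
singularities and arbitrary weights at smooth points, in every
characteristic. It is finite exactly when the curve is a local complete
intersection with nef anticanonical bundle. In that case it equals the
largest embedding dimension of a point, which is $1$, $2$ or $3$. It is
infinite for every projective scheme of dimension at least two.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Chen, Gao, Wicks, Zhang, Zhang and Zhu \cite{CG1} attached to a
triangulated category a sequence of invariants $\fpd^n$, whose supremum
$\fpd$ is called the Frobenius-Perron dimension. We write $\fpd^n\X$ and
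$\fpd\X$ for these invariants of $D^b(\coh\X)$. For a smooth complex
projective variety of positive dimension, the same authors found that
$\fpd\X$ is $1$ for $\PP^1$ and elliptic curves and is infinite otherwise
\cite[Propositions 6.5 and 6.7]{CG1}. The main theorem of \cite{CG2} gives
$\fpd\X=1$ for domestic and tubular weighted projective lines.

Our goal is to remove both the restriction on the weights and the
smoothness hypothesis. By a \emph{weighted projective curve} we mean any
connected reduced projective curve over an algebraically closed field,
with weights attached to finitely many (possibly none) of its smooth
points. Let $\edim\X$ be the largest dimension of a Zariski tangent space
of the underlying scheme. The main result is the following.

\begin{theorem}\label{main}
Let $\X$ be a weighted projective curve, or a projective scheme of
dimension at least two. Then, for every $n\geq 1$,
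$$\fpd^n\X=\fpd\X=\begin{cases}
\edim\X & \text{if $\X$ is a local complete intersection curve}\\
& \text{and $\omega_\X^{-1}$ is nef},\\
\infty & \text{otherwise}.\end{cases}$$
The finite values are attained as follows.
\begin{enumerate}
\item $\fpd\X=1$ if and only if $\X$ is a domestic or tubular weighted
projective line, or an elliptic curve without weights.
\item $\fpd\X=2$ if and only if $\X$ is one of the following:
\begin{enumerate}
\item[(2a)] a nodal chain of at least two projective lines, such that the
inner components have no weighted point, and each end component has either
at most one weighted point or exactly two, both of weight $2$;
\item[(2b)] a Kodaira curve of type $\mathrm{I}_b$ $(b\geq1)$,
$\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$, without weights.
\end{enumerate}
\item $\fpd\X=3$ if and only if $\X$ is the union
$\{xy=yz=zx\}\subset\PP^3$ of four concurrent lines, without weights.
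\end{enumerate}
\end{theorem}

A special case answers \cite[Question 2.2]{CG2}, first posed as
\cite[Question 7.11]{CG1}.

\begin{corollary}\label{wpl}
Let $\X$ be a weighted projective line and let $n\geq1$. Then
$\fpd^n\X=1$ if $\X$ is domestic or tubular, and $\fpd^n\X=\infty$ if $\X$
is wild.
\end{corollary}

This special case is a short deduction from \cite{CG1,CG2,GL}. The
substance of Theorem \ref{main} lies in the singular curves. For these
$\coh\X$ has infinite global dimension, and complexes cannot be replaced
by sheaves. The method also covers an important family of non-reduced
curves.

\begin{theorem}[Theorem \ref{kodaira}]\label{main2}
Let $F$ be a singular, non-multiple, scheme-theoretic fiber of a
relatively minimal smooth projective elliptic surface. Then $\fpd^nF=2$
for all $n\geq1$.
\end{theorem}

We do not classify all non-reduced curves. Example \ref{sharp} shows that
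the formula in Theorem \ref{main} is false for them in general, and that
it is also false if stabilizers are allowed at singular points.

Several earlier results are close to ours. Drozd and Greuel \cite{DG}
determined which reduced projective curves are tame with respect to vector
bundles. The derived tameness of chains and cycles of lines, including
the weighted chains in (2a), is known from work of Burban, Drozd and
Voloshyn, see \cite{BD1,BD2,DV}. The dividing line in Theorem \ref{main}
is a different one, because the curves of types II, III, IV and the curve
in (3) are wild. That \emph{simple} vector bundles on the first three of
these still behave tamely was shown in \cite{BDG}. For module categories,
Adachi and Kase \cite{AK} proved the bound $\fpd\leq2$ for tame
$\tau$-tilting finite algebras, and Miyamoto \cite{Mi} obtained the value
$1$ for tubular and tame concealed algebras.

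Section \ref{sec1} collects definitions and facts about curves. In
Section \ref{sec2} we treat all cases with infinite $\fpd$, by locating
wild quivers in the derived category. Section \ref{sec3} shows that
derived tameness forces $\fpd\leq 2$, which settles the chains. In Section
\ref{sec4} we bound $\fpd$ in genus one by means of Tate cohomology, and
we prove Theorems \ref{main} and \ref{main2}. Section \ref{sec5} contains
the counterexamples. A local computation needed for the value $3$ is
carried out in the appendix, Section \ref{sec6}.

\section{Preliminaries and definitions}\label{sec1}

The base field $\Bbbk$ is algebraically closed, of arbitrary
characteristic, and $D$ denotes the $\Bbbk$-dual. We put
$\Hom^i(M,N)=\Hom(M,N[i])$, $\hom^i=\dim\Hom^i$ and $\hom=\hom^0$.

\subsection{Frobenius-Perron dimension}

\begin{definition}\cite[Definitions 2.1, 2.3 and 2.7]{CG1}
A set $\phi=\{X_1,\dots,X_n\}$ of objects of a Hom-finite triangulated
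category is a \emph{brick set} if $\hom(X_i,X_j)=\delta_{ij}$. It is an
\emph{atomic set} if moreover $\Hom^s(X_i,X_i)=0$ for all $i$ and all
$s<0$. Let $A(\phi)$ be the matrix $(\hom^1(X_i,X_j))$. Then $\fpd^n$ is
the supremum of the spectral radii $\rho(A(\phi))$ over all atomic sets
with $n$ elements, and $\fpd=\sup_n\fpd^n$.
\end{definition}

We call a brick set \emph{strong} if $\Hom^s(X_i,X_j)=0$ for all $i,j$ and
all $s<0$. Brick sets of sheaves are strong. The spectral radius of a
nonnegative matrix is at least as large as each diagonal entry. For upper
bounds we use the next lemma; compare the use of the Tits form in
\cite{Mi}.

\begin{lemma}\label{quad}
Let $\phi=\{X_1,\dots,X_n\}$ be a brick set. Suppose that
$\hom^1(M,M)\leq c\hom(M,M)$ for all $M=\bigoplus X_i^{m_i}$. Then
$\rho(A(\phi))\leq c$.
\end{lemma}

\begin{proof}
The hypothesis says that $m^TA(\phi)m\leq c\,m^Tm$ for all
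$m\in{\mathbb N}^n$. By homogeneity and continuity this holds for all
nonnegative real vectors. Apply it to a nonnegative eigenvector with
eigenvalue $\rho(A(\phi))$.
\end{proof}

\subsection{Weighted projective curves}
Let $Y$ be a connected reduced projective curve of arithmetic genus
$g=\dim H^1(\cO_Y)$. Choose distinct smooth points $x_1,\dots,x_\ell$ and
integers $p_i\geq2$. The weighted projective curve $\pi:\X\to Y$ is the
root stack with a $p_i$th root at $x_i$. For $Y=\PP^1$, the category
$\coh\X$ is that of Geigle and Lenzing \cite{GL}. There are line bundles
$\cO(\vec x_i)$ with $\cO(p_i\vec x_i)=\pi^*\cO(x_i)$. The functors
$\pi^*$ and $\pi_*$ are exact, and
\begin{equation}\label{push}\tag{E1.2.1}
\pi_*\cO\Big(\sum a_i\vec x_i\Big)
=\cO_Y\Big(\sum\lfloor a_i/p_i\rfloor x_i\Big).
\end{equation}
In particular $\pi^*$ is fully faithful on derived categories, so
\begin{equation}\label{mono}\tag{E1.2.2}
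\fpd^n\X\geq\fpd^nY.
\end{equation}
Let $S_i$ be the simple sheaf $\cO(\vec x_i)/\cO$. If
$L=\pi^*L_0\otimes\cO(\sum a_j\vec x_j)$ is a line bundle, then
$\Hom(S_i,L)=\Ext^1(L,S_i)=0$, and
\begin{equation}\label{simple}\tag{E1.2.3}
\Hom(L,S_i)\neq0\iff p_i\mid a_i-1,\qquad
\Ext^1(S_i,L)\neq0\iff p_i\mid a_i.
\end{equation}
For coherent sheaves $U,V$ the local-to-global spectral sequence gives
\begin{equation}\label{ltg}\tag{E1.2.4}
0\to H^1(\sExt^{s-1}(U,V))\to\Ext^s(U,V)\to H^0(\sExt^s(U,V))\to0.
\end{equation}

We say that $\X$ is a local complete intersection if $Y$ is. In that case
$\omega_\X=\pi^*\omega_Y\otimes\cO(\sum(p_i-1)\vec x_i)$, and
$\omega_\X^{-1}$ is nef if and only if
\begin{equation}\label{nef}\tag{E1.2.5}
\deg(\omega_Y|_C)+\sum_{x_i\in C}(1-1/p_i)\leq0
\quad\text{for every component $C$ of $Y$.}
\end{equation}

The skyscraper sheaves at $n$ distinct unweighted points form an atomic
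set, and $\Ext^1(\Bbbk(x),\Bbbk(x))$ is the tangent space at $x$. Hence
\begin{equation}\label{lower}\tag{E1.2.6}
\fpd^n\X\geq\edim\X.
\end{equation}
This holds for non-reduced curves as well.

\subsection{Curves of small genus}
Let $d(C)$ be the number of other components of $Y$ that meet a
component $C$. For $b\geq1$, let $\E_b$ be the curve obtained by joining $b$
projective lines at an \emph{elliptic $b$-fold point}. This is the
singularity with complete local ring
\begin{equation}\label{ring}\tag{E1.2.7}
\Bbbk\cdot1\oplus Ht\oplus t^2\Bbbk^b[[t]]\subset\Bbbk^b[[t]],\qquad
H=\Big\{a\in\Bbbk^b\ \Big|\ \sum a_i=0\Big\}.
\end{equation}
The curves $\E_1,\E_2,\E_3$ are the Kodaira curves II, III, IV, and $\E_4$
is the curve in Theorem \ref{main}(3).

\begin{lemma}\label{curves}
Let $Y$ be a connected reduced projective curve of genus $g$.
\begin{enumerate}
\item If $g\geq1$, then $\Pic^0Y$ is infinite. For distinct
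$L,L'\in\Pic^0Y$ we have $\Hom(L,L')=0$ and $\hom^1(L,L')=g-1$.
\item If $g=0$, then all components are isomorphic to $\PP^1$, and the
incidence graph of components and singular points is a tree. Each singular
point is formally the union of the coordinate axes in some ${\mathbb A}^b$.
\item If $g=1$ and $H^1(\cO_Z)=0$ for every subcurve $Z\subsetneq Y$, then
$\omega_Y\cong\cO_Y$.
\item If $\omega_Y\cong\cO_Y$, then $Y$ is an elliptic curve, a curve of
type $\mathrm{I}_b$, or some $\E_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Pic^0Y$ is smooth of dimension $g$. A nonzero section of a
line bundle of multidegree zero vanishes nowhere. Now use Riemann-Roch.

(2) Suppose that there are $c$ components, of geometric genera $g_j$, and
that the singular point $p$ has $b_p$ branches and delta invariant
$\delta_p$. Then
$$g=\sum_j g_j+\sum_p(\delta_p-b_p+1)+\Big(\sum_p(b_p-1)-c+1\Big).$$
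The three terms are nonnegative, and their vanishing is the assertion.

(3) A nonzero map $\cO_Y\to\omega_Y$ has image $\cO_Z$ for a subcurve $Z$,
because $\omega_Y$ is torsion-free. By duality $H^1(\cO_Z)\neq0$, so
$Z=Y$. Thus the map is injective, and it is bijective since
$\chi(\cO_Y)=\chi(\omega_Y)=0$.

(4) By the residue theorem, every section of $\omega_Y$ vanishes at a
disconnecting node, so $Y$ has no such node. The assertion is then Smyth's
classification of Gorenstein curves of genus one without disconnecting
nodes \cite[Lemma 3.3 and Proposition A.3]{Sm}.
\end{proof}

\begin{lemma}\label{list}
A weighted projective curve is a local complete intersection with
$\omega_\X^{-1}$ nef if and only if it is listed in Theorem
\ref{main}(1)--(3).
\end{lemma}

\begin{proof}
The listed curves clearly have both properties. Conversely, summing
\eqref{nef} over the components gives $g\leq1$.

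If $g=1$, there are no weights and $\omega_Y$ has multidegree zero. It has
a nonzero section, so it is trivial and Lemma \ref{curves}(4) applies. For
$b\geq5$ the ring \eqref{ring} has embedding dimension $b-1$ and
multiplicity $b<2^{b-2}$, so it is not a complete intersection.

If $g=0$, all singular points are nodes, since the coordinate axes in
${\mathbb A}^b$ are not Gorenstein for $b\geq3$. So \eqref{nef} reads
$d(C)+\sum_{x_i\in C}(1-1/p_i)\leq2$. For $Y=\PP^1$ this characterizes the
domestic and tubular weights. For singular $Y$ it is condition (2a).
\end{proof}

\section{Projective schemes of infinite Frobenius-Perron dimension}
\label{sec2}

In this section we prove the following.

\begin{theorem}\label{infinite}
Let $\X$ be a projective scheme of dimension at least two, or a weighted
projective curve not listed in Theorem \ref{main}(1)--(3). Then
$\fpd^n\X=\infty$ for all $n\geq1$.
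\end{theorem}

\subsection{A criterion}
Write $\langle-,-\rangle$ for the Euler form of a quiver. The argument for
the next lemma is known, see \cite[Section 7]{CG1} and \cite{Mi}.

\begin{lemma}\label{wildquiver}
Let $Q$ be a wild acyclic quiver and let $n,e\geq1$. There is a brick set
of representations $N_1,\dots,N_n$ of $Q$ with
$-\langle N_i,N_i\rangle\geq e^2$ for all $i$.
\end{lemma}

\begin{proof}
Wild quivers are strictly wild \cite{Ri1}: the finite dimensional
$\Bbbk\langle x,y\rangle$-modules admit a full exact embedding into the
representations of $Q$. Such an embedding is injective on $\Ext^1$. Apply
it to $n$ non-isomorphic simple modules of dimension $e$. Each of these
has a self-extension space of dimension $e^2+1$.
\end{proof}

\begin{lemma}\label{crit}
Let $\{A_1,\dots,A_r,B_1,\dots,B_s\}$ be a strong brick set in a
Hom-finite triangulated category. Let $Q$ be the bipartite quiver with
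sources $A_i$, sinks $B_j$, and $\hom^1(A_i,B_j)$ arrows from $A_i$ to
$B_j$.
\begin{enumerate}
\item To each representation $N$ of $Q$ one can assign an object $E_N$ so
that $\Hom^{<0}(E_N,E_{N'})=0$ and
$$\Hom(E_N,E_{N'})\cong\Hom_Q(N,N'),\qquad
\hom^1(E_N,E_{N'})\geq-\langle N,N'\rangle.$$
\item If $Q$ is wild, then $\fpd^n=\infty$ for all $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify the arrows with bases of the spaces $\Hom^1(A_i,B_j)$. A
representation $N$ then amounts to a morphism $u:A\to B[1]$, where $A$ is
a sum of copies of the $A_i$ and $B$ is a sum of copies of the $B_j$.
Define $E=E_N$ by a triangle $B\to E\to A\xrightarrow{u}B[1]$, and use
primes for $N'$. The vanishing in negative degrees follows from the long
exact sequences.

Since $\Hom(B,A')=\Hom^{-1}(B,A')=0$, each map $E\to E'$ extends uniquely
to a morphism of triangles. This gives a map
$\Hom(E,E')\to\Hom_Q(N,N')$, which is onto by axiom (TR3). An element of
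its kernel factors through a map $A\to B'$, hence is zero.

Finally consider $\Hom^1(A,B')\to\Hom^1(A,E')\to\Hom^1(E,E')$. The kernel
of the first map is a quotient of $\Hom(A,A')$. The kernel of the second
is a quotient of $\Hom(B,E')$, which in turn is a quotient of
$\Hom(B,B')$. Thus
$$\hom^1(E,E')\geq\hom^1(A,B')-\hom(A,A')-\hom(B,B')
=-\langle N,N'\rangle.$$

(2) Combine part (1) with Lemma \ref{wildquiver}.
\end{proof}

We will use that a quiver is wild when its graph contains a star with five
arms, a triple edge, or a cycle of length two or four with a further edge
attached.

\subsection{Higher dimension and positive genus}

\begin{lemma}\label{meet}
Let $U,V$ be pure one-dimensional sheaves on a projective scheme, whose
supports meet in a finite nonempty set. Then $\Hom(U,V)=0$ and
$\Ext^1(U,V)\neq0$.
\end{lemma}

\begin{proof}
At a common point of the supports, the annihilator of $U$ has grade one on
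$V$. So $\sHom(U,V)=0$, and $\sExt^1(U,V)$ is nonzero of finite length.
Hence $\Ext^1(U,V)=H^0(\sExt^1(U,V))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}, except in genus zero]
In each case we apply Lemma \ref{crit}(2) to a brick set of sheaves. By
\eqref{mono} we may work on $Y$ when convenient.

Case 1: $\dim\X\geq2$. Choose six distinct integral curves
$C_0,\dots,C_5$ through a common point. By Lemma \ref{meet}, the source
$\cO_{C_0}$ and the sinks $\cO_{C_1},\dots,\cO_{C_5}$ give a star with five
arms.

Case 2: $g\geq2$. By Lemma \ref{curves}(1), six distinct elements of
$\Pic^0Y$ give such a star.

Case 3: $g=1$. Let $Z\subseteq Y$ be a minimal subcurve with
$H^1(\cO_Z)\neq0$. It is connected of genus one. Choose distinct
$L_1,\dots,L_5\in\Pic^0Z$. If $Z\neq Y$, take these as sinks, and take the
source $\cO_C$ for a component $C\not\subseteq Z$ meeting $Z$. If $Z=Y$
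and there is a weighted point, take the sinks $\pi^*L_j$ and the source
$S_1$. By Lemma \ref{meet} and \eqref{simple}, each choice gives a star
with five arms.

Otherwise Lemma \ref{curves}(3,4) shows that $\X=\E_b$, with $b\geq5$
because $\X$ is not listed. Take the structure sheaves of two components
as sources, and those of three others as sinks. By Lemma \ref{meet}, every
source is joined to every sink, so the quiver is wild.
\end{proof}

\subsection{Genus zero}
Suppose that $Y$ is singular of genus zero. Fix a component $C$ and regard
it, with its weights, as a weighted projective line inside $\X$.

\begin{lemma}\label{ext2}
Let $U,V\in\coh C$ be locally free at the singular points of $Y$.
\begin{enumerate}
\item $\Ext^s_\X(U,V)\cong\Ext^s_C(U,V)$ for $s\leq1$, and
$\Ext^s_\X(U,V)=H^0(\sExt^s_\X(U,V))$ for $s\geq2$.
\item If $U,V$ are line bundles, then $\dim\Ext^2_\X(U,V)=d(C)$. If
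moreover $C$ contains a point with three branches, then
$\dim\Ext^3_\X(U,V)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a singular point the complete local ring is
$R=\Bbbk[[y_1,\dots,y_b]]/(y_iy_j\mid i\neq j)$. The branch
$R_i=\Bbbk[[y_i]]$ has first syzygy $\bigoplus_{j\neq i}R_j$. It follows
that $\dim\Ext^1_R(R_i,R_j)=1-\delta_{ij}$. By dimension shifting,
$\Ext^s_R(R_1,R_1)$ has dimension $0$, $b-1$ and $(b-1)(b-2)$ for
$s=1,2,3$ respectively. Away from the singular points, the sheaves
$\sExt_\X^s(U,V)$ and $\sExt_C^s(U,V)$ agree. They have finite length for
$s\geq1$, so \eqref{ltg} gives the assertions.
\end{proof}

Let ${\mathcal U}$ and ${\mathcal V}$ be brick sets of such sheaves with
\begin{equation}\label{perp}\tag{E2.5.1}
\Hom_C(U,V)=\Ext^1_C(U,V)=0\qquad(U\in{\mathcal U},\ V\in{\mathcal V}).
\end{equation}
By Lemma \ref{ext2}, ${\mathcal U}\cup{\mathcal V}[1]$ is a strong brick
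set in $D^b(\coh\X)$, and $\hom^1(U,V[1])=d(C)$ whenever
$U\in{\mathcal U}$ and $V\in{\mathcal V}$ are line bundles. In this way
the singularities supply the arrows needed in Lemma \ref{crit}.

\begin{proof}[Proof of Theorem \ref{infinite} in genus zero]
First let $Y=\PP^1$, so that $\sum(1-1/p_i)>2$. The sum of $\cO$ and the
$\cO(j\vec x_i)$ with $0<j<p_i$ is a direct summand of the canonical
tilting bundle \cite[Section 4]{GL}. Its endomorphism ring is the path
algebra of a star $Q$ with arms of lengths $p_i-1$, and the inequality
says that $Q$ is wild. So the derived category of $Q$ embeds fully
faithfully in $D^b(\coh\X)$, and Lemma \ref{wildquiver} applies.

Now let $Y$ be singular. Below all sheaves live on the chosen component
$C$, and $\cO(-1)$ is the pullback of $\cO_{\PP^1}(-1)$. We renumber the
weighted points as needed.

Case 1: some $C$ has $d(C)\geq3$. Take ${\mathcal U}=\{\cO\}$ and
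${\mathcal V}=\{\cO(-1)\}$. The source $\cO$ and the sink $\cO(-1)[1]$ are
joined by at least three arrows.

Case 2: some $C$ has $d(C)=2$ and contains a weighted point $x_1$. Take
${\mathcal U}=\{\cO\}$ and ${\mathcal V}=\{\cO(-1),S_1\}$. By
\eqref{simple} these are brick sets satisfying \eqref{perp}. The sink
$\cO(-1)[1]$ receives two arrows from $\cO$ and one from $S_1[1]$.

Case 3: some $C$ contains weighted points $x_1,x_2$, and either it
contains a third one $x_3$, or $p_2\geq3$. Put $S=S_3$ in the first
situation and $S=S_2$ in the second. Take
$${\mathcal U}=\{\cO,\ \cO(\vec x_1-\vec x_2)\},\qquad
{\mathcal V}=\{\cO(-\vec x_1),\ \cO(-\vec x_2),\ S\}.$$
By \eqref{push}, the line bundles associated with
$$\pm(\vec x_1-\vec x_2),\quad-\vec x_1,\quad-\vec x_2,\quad
\vec x_2-2\vec x_1$$
all have direct image $\cO_{\PP^1}(-1)$, so they have no cohomology. By
\eqref{simple}, none of the four line bundles in
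${\mathcal U}\cup{\mathcal V}$ has a nonzero map to $S$. Hence
${\mathcal U}$ and ${\mathcal V}$ are brick sets satisfying \eqref{perp}.
The two sources in ${\mathcal U}$ and the sinks $\cO(-\vec x_1)[1]$ and
$\cO(-\vec x_2)[1]$ form a cycle of length four. The further source $S[1]$
is joined to $\cO(-\vec x_1)[1]$ by \eqref{simple}.

In these three cases Lemma \ref{crit}(2) applies. Suppose that none of
them occurs. If all singular points were nodes, then $\X$ would be a chain
as in (2a). So there is a point with at least three branches. As Cases 1
and 2 are excluded, only one curve remains.

Case 4: $\X$ consists of three unweighted lines meeting like the
coordinate axes in ${\mathbb A}^3$. Let $U=\cO$ and $V=\cO(-1)$ on one of
the lines. Then $\hom^2(U,V)=2$. For $\lambda\in\PP(\Ext^2_\X(U,V))$ form
the triangle
$$V[1]\to E_\lambda\to U\xrightarrow{\lambda}V[2].$$
By Lemma \ref{crit}(1) for the Kronecker quiver, any finitely many
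distinct $E_\lambda$ form a strong brick set. We claim that
$\Hom^2(E_\lambda,E_\mu)\neq0$ for all $\lambda,\mu$.

Since $\Ext^1_\X(U,U)=0$, the space $\Ext^3_\X(U,V)$ embeds in
$\Hom^2(U,E_\mu)$. Hence $\hom^2(U,E_\mu)\geq2$. Since
$\Ext^1_\X(V,V)=0$, the space $\Hom(V,E_\mu)$ is the kernel of
$$\Bbbk^2=\Hom(V,U)\longrightarrow\Ext^2_\X(V,V),\qquad
f\mapsto\mu\circ f.$$
If $f$ is an isomorphism near the singular point, then $\mu\circ f\neq0$
by Lemma \ref{ext2}(1). Hence $\hom(V,E_\mu)\leq1$. The claim now follows
from the exact sequence
$$\Hom(V,E_\mu)\to\Hom^2(U,E_\mu)\to\Hom^2(E_\lambda,E_\mu).$$

Fix $\lambda$. By the claim, there are $s\in\{1,2\}$ and distinct
$\mu_1,\dots,\mu_5\neq\lambda$ such that $s$ is the lowest degree in which
$\Hom^*(E_\lambda,E_{\mu_j})$ is nonzero, for every $j$. The source
$E_\lambda$ and the sinks $E_{\mu_j}[s-1]$ form a strong brick set, and
they give a star with five arms. Apply Lemma \ref{crit}(2).
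\end{proof}

\section{Frobenius-Perron theory of weighted chains}\label{sec3}

\subsection{Tameness gives the bound two}

\begin{definition}
We call a weighted projective curve $\X$ \emph{tame} if, for every
algebraically closed field $K\supseteq\Bbbk$, every indecomposable object
of $D^b(\coh\X_K)$ is isomorphic to the base change of an object of
$D^b(\coh\X_L)$, for some intermediate field $L$ with
$\trdeg_\Bbbk L\leq1$.
\end{definition}

\begin{proposition}\label{tame2}
If $\X$ is tame, then $\fpd\X\leq2$.
\end{proposition}

\begin{proof}
Suppose that $\phi=\{X_1,\dots,X_n\}$ is a brick set with
$\rho(A(\phi))>c>2$. After passing to the support of a nonnegative
eigenvector for $\rho(A(\phi))$, we may assume that this eigenvector is
positive. By rational approximation there is a vector $m$ of positive
integers with $A(\phi)m\geq cm$ entrywise. Replacing $m$ by a multiple, we
get
\begin{equation}\label{big}\tag{E3.2.1}
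m^TA(\phi)m>2\sum m_i^2+\sum m_i.
\end{equation}

Put $M=\bigoplus X_i^{m_i}$. Let $K$ be an algebraic closure of the
function field of the affine space $\Hom^1(M,M)$, and let
$u\in\Hom^1(M_K,M_K)$ be the generic element. Its $m^TA(\phi)m$
coordinates are algebraically independent over $\Bbbk$. Form a triangle
$$M_K\xrightarrow{f}E\to M_K\xrightarrow{u}M_K[1].$$
Hom spaces commute with field extensions, and we continue to write $X_i$
for the base changes of $X_i$. The map $\Hom(X_i,u)$ is a generic linear
map from $K^{m_i}$ to a space of dimension $(A(\phi)m)_i\geq m_i$, so it
is injective. Therefore
\begin{equation}\label{onto}\tag{E3.2.2}
\Hom(X_i,f):K^{m_i}\to\Hom(X_i,E)\quad\text{is surjective for all }i.
\end{equation}

If $E'$ is a direct summand of $E$ with $\Hom(M_K,E')=0$, then the
triangle gives $\Hom(E,E')=0$, so $E'=0$. By \eqref{onto}, $E$ therefore
has at most $\sum m_i$ indecomposable summands. By tameness we may assume
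that $E=(E_0)_K$, where $E_0$ is defined over a subfield $L$ with
$\trdeg_\Bbbk L\leq\sum m_i$.

Choose surjections $L^{m_i}\to\Hom(X_i,E_0)$. They define a morphism
$f_0:M_L\to E_0$. Any two surjections $K^{m_i}\to\Hom(X_i,E)$ differ by an
element of $GL_{m_i}(K)$. So \eqref{onto} gives $(f_0)_K=f\circ\alpha$ for
some $\alpha\in\Aut(M_K)=\prod GL_{m_i}(K)$. In particular, the cone $C_0$
of $f_0$ satisfies $(C_0)_K\cong M_K$. The evaluation map
$\bigoplus X_i\otimes_L\Hom(X_i,C_0)\to C_0$ becomes an isomorphism over
$K$, so it is one over $L$, and $C_0\cong M_L$. We obtain a triangle
$$M_L\xrightarrow{f_0}E_0\to M_L\xrightarrow{u_0}M_L[1].$$
By (TR3), $u=\alpha[1]\circ(u_0)_K\circ\beta$ for some
$\beta\in\Aut(M_K)$. Thus the coordinates of $u$ lie in the field
generated over $L$ by the $2\sum m_i^2$ entries of $\alpha$ and $\beta$.
This contradicts \eqref{big}.
\end{proof}

\subsection{Bundles of semichains}
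The tameness of the chains in Theorem \ref{main}(2a) is not new, see
\cite{BD1,BD2}. We repeat the reduction of Burban and Drozd in order to
obtain it in the precise form defined above.

A \emph{semichain} is a finite poset in which each element is incomparable
with at most one other. A \emph{bundle of semichains} is a finite family
of pairs of semichains $({\mathsf A}_s,{\mathsf B}_s)$, together with an
involution $a\mapsto a^*$ of their disjoint union. The involution must fix
each element that is incomparable with another element of its semichain. A
\emph{representation} consists of finite dimensional spaces $U_a=U_{a^*}$
and linear maps
$$\theta_s:\bigoplus_{a\in{\mathsf A}_s}U_a\to
\bigoplus_{a\in{\mathsf B}_s}U_a.$$
Equivalence of representations is generated by two operations:
\begin{enumerate}
\item[(i)] applying an automorphism of $U_a=U_{a^*}$ wherever this space
occurs;
\item[(ii)] composing one $\theta_s$ with an automorphism $1+f$ of its
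source or its target, where $f:U_a\to U_{a'}$ and $a<a'$.
\end{enumerate}
We need only the following consequence of the classification of
representations by strings and bands.

\begin{theorem}[\cite{Bo}; see also \cite{CB,De}]\label{bond}
Over an algebraically closed field $K$, every representation of a bundle
of semichains is equivalent to a direct sum of representations, each of
which is given by matrices over a subfield of $K$ generated by one
element.
\end{theorem}

\begin{proposition}\label{chains}
The curves in Theorem \ref{main}(2a) are tame.
\end{proposition}

\begin{proof}
We work over $K$. Let $E$ be indecomposable. Cutting off a resolution of
$E$ by vector bundles, we find a perfect complex $P$ of which $E$ is a
canonical truncation.

Let $\nu:\widetilde\X\to\X$ be the normalization and put
$\widetilde P=L\nu^*P$. Let $z',z''$ be the preimages of a node $z$. The
derived fibers of $\widetilde P$ at $z'$ and $z''$ are both identified
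with that of $P$ at $z$. This gives an isomorphism of graded spaces
$\theta_z:\widetilde P|_{z'}\to\widetilde P|_{z''}$. Tensoring
$0\to\cO\to\nu_*\cO\to\bigoplus_zK(z)\to0$ with $P$ shows that $P[1]$ is
the cone of
$$(\theta_z\circ\mathrm{res}_{z'}-\mathrm{res}_{z''})_z:
\nu_*\widetilde P\longrightarrow\bigoplus_z\widetilde P|_{z''}\otimes K(z).$$
This cone makes sense for any pair $(\widetilde P,\theta)$. Both the cone
and the truncation are compatible with direct sums and field extensions.
Since $E$ is indecomposable, it suffices to write $(\widetilde P,\theta)$
as a direct sum of pairs, each defined over a field of transcendence
degree at most one over $\Bbbk$.

Each component of $\widetilde\X$ is a weighted projective line with at
most two weighted points. So $\widetilde P$ is a sum of shifts of line
bundles and of indecomposable torsion sheaves \cite{GL}. Call the
preimages of nodes \emph{marked}. A summand supported at an unmarked point
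splits off from the pair, and it is defined over the field generated over
$\Bbbk$ by a coordinate of that point. The other summands are defined over
$\Bbbk$.

Fix a marked point $w$ and a degree $s$, and put $T_l=\cO/\cO(-lw)$. The
summands whose derived fiber at $w$ is nonzero in degree $s$ are
$T_l[-s-1]$, $T_l[-s]$, and ${\mathcal L}[-s]$ for line bundles
${\mathcal L}$ on the component of $w$. Each contributes a one-dimensional
space. Order them by
$$T_1[-s-1]<T_2[-s-1]<\cdots<\{{\mathcal L}[-s]\}<\cdots<T_2[-s]<T_1[-s],$$
with the line bundles ordered by degree. Distinct line bundles of equal
degree are left incomparable. They occur only on an end with weights
$(2,2)$, where there are two of each degree. The summands that occur in
$\widetilde P$ thus form a semichain. For each $s$ and $z$, we pair the
semichains at $z'$ and $z''$. The involution exchanges the two occurrences
of each shift of each $T_l$. It also exchanges the occurrences of a
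shifted line bundle at the two marked points of an inner component, and it
fixes all other elements. The multiplicity spaces of $\widetilde P$ and
the graded components of the $\theta_z$ form a representation of this
bundle of semichains.

Operation (i) is induced by an automorphism of $\widetilde P$. To see the
same for (ii), we need for $a<a'$ a morphism between the corresponding
summands which is nonzero on the fiber at $w$ in degree $s$, and zero in
all other degrees and at all other marked points. Shifts of the following
morphisms, and their composites, have this property:
\begin{enumerate}
\item[(a)] the inclusion $T_l\to T_{l'}$ and the surjection
$T_{l'}\to T_l$, for $l<l'$;
\item[(b)] a surjection ${\mathcal L}\to T_l$, and the map
$T_l[-1]\to{\mathcal L}$ given by the extension ${\mathcal L}(lw)$;
\item[(c)] for $\deg{\mathcal L}<\deg{\mathcal L}'$, a map
${\mathcal L}\to{\mathcal L}'$ which is nonzero at $w$ and vanishes at the
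second marked point of the component, if there is one.
\end{enumerate}
The map in (c) clearly exists on an unweighted component. On a weighted
end it exists because every line bundle of positive degree has a section
vanishing only at weighted points.

Hence equivalent representations give isomorphic pairs
$(\widetilde P,\theta)$, and Theorem \ref{bond} provides the required
decomposition.
\end{proof}

\section{Frobenius-Perron theory of curves of genus one}\label{sec4}

\subsection{Tate cohomology}
Let $Y$ be a projective Gorenstein scheme of pure dimension one, not
necessarily reduced, with $\omega_Y\cong\cO_Y$. For $M,N\in D^b(\coh Y)$
put $M^\vee=R\sHom(M,\cO_Y)$, and define a complex ${\mathcal T}(M,N)$ by
the triangle
$$M^\vee\otimes^LN\to R\sHom(M,N)\to{\mathcal T}(M,N)\to
(M^\vee\otimes^LN)[1].$$
This is a global form of the Tate cohomology of Buchweitz \cite{Bu}. It
vanishes if $M$ or $N$ is perfect. Hence a morphism with perfect cone, in
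either variable, induces an isomorphism on ${\mathcal T}$. Let
$\widehat H^s(M,N)$ be the hypercohomology of ${\mathcal T}(M,N)$, and let
$\widehat h^s(M,N)$ be its dimension.

\begin{lemma}\label{tate}
Let $M,N\in D^b(\coh Y)$.
\begin{enumerate}
\item $\widehat h^s(M,N)=\hom^s(M,N)$ for $s\gg0$.
\item $\widehat h^0(M,N)\leq\hom(M,N)+\hom(N,M)$.
\item $\hom^1(M,M)\leq2\hom(M,M)+\widehat h^1(M,M)-\widehat h^0(M,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grothendieck duality and the isomorphism $M^{\vee\vee}\cong M$ give
$$DH^s(Y,M^\vee\otimes^LN)\cong\Hom(M^\vee\otimes^LN,\cO_Y[1-s])
\cong\Hom^{1-s}(N,M).$$
So the defining triangle yields exact sequences
\begin{multline*}
D\Hom^{1-s}(N,M)\to\Hom^s(M,N)\to\widehat H^s(M,N)\\
\to D\Hom^{-s}(N,M)\to\Hom^{s+1}(M,N)\to\widehat H^{s+1}(M,N).
\end{multline*}
Parts (1) and (2) follow. For (3), take $N=M$ and $s=0$, and put
$h=\hom(M,M)$. The map $\widehat H^0(M,M)\to D\Hom(M,M)$ has rank at least
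$\widehat h^0-h$. Hence $\hom^1(M,M)\leq h-(\widehat h^0-h)+\widehat h^1$.
\end{proof}

\subsection{Kodaira fibers}
For a fiber of an elliptic surface, $\widehat h^0-\widehat h^1$ is a global
version of the Herbrand difference of \cite{Bu}. We compute it by
intersection theory.

\begin{theorem}\label{kodaira}
Let $F$ be a singular, non-multiple fiber of a relatively minimal smooth
projective elliptic surface $S$. Then $\fpd^nF=2$ for all $n\geq1$.
\end{theorem}

\begin{proof}
By \eqref{lower}, $\fpd^nF\geq2$. The line bundle $\cO_S(F)$ is trivial
near $F$. So is $\omega_S$, by the canonical bundle formula \cite{BM}.
Thus $\omega_F\cong\cO_F$.

Let $i:F\to S$ be the inclusion and let $M\in D^b(\coh F)$. As the normal
bundle of $F$ is trivial, the standard triangle for a Cartier divisor
takes the form
$$M[1]\to Li^*i_*M\to M\to M[2].$$
Since $S$ is smooth, $Li^*i_*M$ is perfect. Therefore $\widehat h^s(M,M)$
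depends only on the parity of $s$. Applying $\Hom(-,M)$ to the triangle
gives a long exact sequence
$$\cdots\to\Hom_F^{s-2}(M,M)\to\Hom_F^s(M,M)\to\Hom_S^s(i_*M,i_*M)
\to\Hom_F^{s-1}(M,M)\to\cdots.$$
All terms vanish for $s\ll0$, and the terms on $S$ vanish for $s\gg0$.
Taking the alternating sum of dimensions, we obtain
$$\chi_S(i_*M,i_*M)=\hom^{2s}(M,M)-\hom^{2s-1}(M,M)\qquad(s\gg0).$$
By Lemma \ref{tate}(1), the right side equals
$\widehat h^0(M,M)-\widehat h^1(M,M)$. Since $i_*M$ has rank zero, the left
side equals $-c_1(i_*M)^2$ by Riemann-Roch. This number is nonnegative by
Zariski's lemma, as $c_1(i_*M)$ is an integral combination of components
of $F$. Now Lemma \ref{tate}(3) gives $\hom^1(M,M)\leq2\hom(M,M)$, and
Lemma \ref{quad} gives $\fpd F\leq2$.
\end{proof}

\subsection{Four concurrent lines}
The curve $\E_4$ does not lie on a smooth surface, and its Tate cohomology
is not periodic. The following estimate takes the place of Zariski's
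lemma. It is proved in the appendix.

\begin{lemma}\label{e4}
Let $X_1,\dots,X_n\in D^b(\coh\E_4)$ satisfy
$\widehat h^0(X_i,X_j)\leq2\delta_{ij}$. Then, for
$M=\bigoplus X_i^{m_i}$,
$$\widehat h^1(M,M)-\widehat h^0(M,M)\leq\sum m_i^2.$$
\end{lemma}

\begin{corollary}\label{three}
$\fpd\E_4\leq3$.
\end{corollary}

\begin{proof}
By Lemma \ref{tate}(2), every brick set satisfies the hypothesis of Lemma
\ref{e4}. For a brick set we have $\hom(M,M)=\sum m_i^2$. So Lemma
\ref{tate}(3) gives $\hom^1(M,M)\leq3\hom(M,M)$, and Lemma \ref{quad}
applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{list}, Theorem \ref{infinite} and \eqref{lower}, it remains
to show that $\fpd\X\leq\edim\X$ for the listed curves. The embedding
dimension is $1$, $2$ and $3$ in (1), (2) and (3) respectively.

For a domestic or tubular weighted projective line, $\fpd\X=1$ by
\cite[Theorem 0.1]{CG2}. On an elliptic curve, Serre duality shows that
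$A(\phi)$ is the identity matrix for every brick set $\phi$. Case (2a)
follows from Propositions \ref{tame2} and \ref{chains}. In every
characteristic, each curve in (2b) occurs as a fiber of a relatively
minimal elliptic surface with a section, by Tate's algorithm
\cite[IV.9]{Si}. So Theorem \ref{kodaira} covers (2b). Case (3) is
Corollary \ref{three}. \qed

\section{Comments on the hypotheses}\label{sec5}

In Theorem \ref{main} the curve is reduced and the weights lie at smooth
points. Neither assumption can be dropped.

\begin{example}\label{sharp}
Each of the following is a local complete intersection curve with
numerically trivial dualizing sheaf.
\begin{enumerate}
\item Let $\X$ be the relative spectrum over $\PP^1$ of the square-zero
extension $\cO\oplus\cO(-2)$. Then $\edim\X=2$. However
$$\Ext^1_\X(\cO_{\PP^1},\cO_{\PP^1})\cong\Hom(\cO(-2),\cO)=\Bbbk^3,$$
so $\fpd\X\geq3$.
\item Let $L_1,\dots,L_5$ be distinct nontrivial line bundles of degree
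zero on an elliptic curve $Z$. Let $\X$ be the relative spectrum of the
tensor product of the square-zero extensions $\cO_Z\oplus L_j$. As an
$\cO_\X$-module, each $\cO_Z\oplus L_j$ is a non-split extension of
$\cO_Z$ by $L_j$. By Lemma \ref{crit}, $\fpd\X=\infty$.
\item Suppose that $\operatorname{char}\Bbbk\neq2$. Let $\X$ be the
quotient stack of $\E_4$ by the involution $(x,y,z)\mapsto(-x,-y,-z)$.
There are two simple sheaves at the singular point, and the $\Ext^1$
between them is three-dimensional. By Lemma \ref{crit}, $\fpd\X=\infty$.
\end{enumerate}
\end{example}

By \eqref{lower}, every connected non-reduced projective curve has
$\fpd\geq2$, and Theorem \ref{main2} shows that equality occurs.

\begin{question}
Which non-reduced projective curves have finite Frobenius-Perron
dimension? Is the finite value always an integer?
\end{question}

\section{Appendix: Proof of Lemma \ref{e4}}\label{sec6}

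Let $R$ be the ring \eqref{ring} with $b=4$. Let ${\mathfrak m}$ be its
maximal ideal and let $\widetilde R=\Bbbk^4[[t]]$. By \cite{Bu}, the
quotient of $D^b(\operatorname{mod}R)$ by the perfect complexes is the
stable category of maximal Cohen-Macaulay (MCM) modules. The shift $[-1]$
is the syzygy functor $\Omega$, and Tate cohomology computes the morphism
spaces $\underline{\Hom}$ of this category. On $\E_4$, the cohomology
sheaves of ${\mathcal T}(X,X')$ have finite length and are supported at the
singular point. So, if the MCM modules $G,G'$ represent the completed
stalks of $X,X'$, then
\begin{equation}\label{stable}\tag{E6.0.1}
\widehat H^0(X,X')\cong\underline{\Hom}_R(G,G'),\qquad
\widehat H^1(X,X')\cong\underline{\Hom}_R(\Omega G,G').
\end{equation}

We describe MCM modules by quiver representations, following the classical
methods of \cite{Ba,RR}. For related descriptions in the graded setting,
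see \cite{Ge}. Let $Q$ be the quiver of type $\widetilde D_4$ with arrows
$0\to i$ for $1\leq i\leq4$, and let $\tau$ be its Auslander-Reiten
translation. Standard facts about representations of $Q$ can be found in
\cite[Chapter 3]{Ri2}. For a representation $N=(V\to W_i)$ put
$W=\bigoplus W_i$. If $V\to W$ is injective, define the MCM module
$$G(N)=V\oplus tW[[t]]\subseteq W[[t]].$$
Call $N$ \emph{reduced} if $V\to W$ is injective and each $V\to W_i$ is
surjective. Equivalently, $N$ has no simple direct summand.

\begin{lemma}\label{mcm}
Let $N,N'$ be reduced representations.
\begin{enumerate}
\item $\dim\underline{\Hom}_R(G(N),G(N'))=\hom(N,N')+\hom(N',N)$.
\item If $N$ has no projective summand, then $\Omega G(N)\cong G(\tau N)$.
\item Let $G$ be an MCM module. For $s\gg0$, the module $\Omega^sG$ is
stably isomorphic to $G(N)$ for some reduced $N$ without preprojective
summands.
\end{enumerate}
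\end{lemma}

\begin{proof}
(1) Put ${\mathcal H}=\bigoplus_i\Hom_\Bbbk(W_i,W_i')$. Since
$\widetilde R\,G(N)=W[[t]]$, each homomorphism $G(N)\to G(N')$ extends to
an element of ${\mathcal H}[[t]]$. The only condition on such an element
is that its constant term sends $V$ into $V'$. Thus
$$\Hom_R(G(N),G(N'))=\Hom_Q(N,N')\oplus t{\mathcal H}[[t]].$$
A homomorphism $G(N)\to R$ sends $tW[[t]]$ into the conductor
$t^2\widetilde R$. So its constant term vanishes, and the only remaining
condition is that its linear term sends $V$ into $H$. Thus
$$\Hom_R(G(N),R)=tV^\perp\oplus t^2(DW)[[t]],$$
where $V^\perp\subseteq DW$ is the annihilator of $V$. The maps factoring
through a free module form the image of $\Hom_R(G(N),R)\otimes G(N')$. As
each $V'\to W_i'$ is onto, this image is $tJ\oplus t^2{\mathcal H}[[t]]$,
where $J$ is the image of $V^\perp\otimes V'\to{\mathcal H}$. Under the
trace pairing, the annihilator of $J$ consists of the elements of
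$\bigoplus\Hom_\Bbbk(W_i',W_i)$ that send $V'$ into $V$. So
${\mathcal H}/J\cong D\Hom_Q(N',N)$, which proves (1).

(2) Let $K_i=\ker(V\to W_i)$, and let $K_0$ be the kernel of the sum map
$\bigoplus K_i\to V$. Since $Q$ is a tree, $\tau$ is the Coxeter functor.
Hence $\tau N=(K_0\to K_i)$, and the sum map is onto because $N$ has no
projective summand. Consider the map $R\otimes_\Bbbk V\to G(N)$, degree by
degree in $t$. In degree $0$ it is bijective. In each degree at least $2$
it is the surjection $V^4\to W$, with kernel $\bigoplus K_i$. In degree
$1$ it is the restriction of that surjection to
$H\otimes V=\{(v_i)\mid\sum v_i=0\}$. This restriction has kernel $K_0$,
and it is onto since $\sum K_i=V$. So the whole map is onto, with kernel
$t\,G(\tau N)$.

(3) We may assume that $G$ has no free summand. Then
$\Hom_R(G,R)=\Hom_R(G,{\mathfrak m})$ is a module over
$R'=\Bbbk\oplus t\widetilde R$, because ${\mathfrak m}$ is. By reflexivity
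$G$ is an $R'$-module too. Hence
$t\widetilde RG\subseteq G\subseteq\widetilde RG$, which means that
$G\cong G(N)$ with $N$ reduced. We may assume that $N$ is indecomposable.

If $N$ is regular or preinjective, then so is each $\tau^sN$. None of
these is simple, so (2) suffices. If $N$ is preprojective, then repeated
use of (2) leads to $G(P)$ with $P$ indecomposable projective. If $P$ is
the simple representation at a vertex $i\neq0$, then $G(P)\cong G(I_i)$,
where $I_i$ is the indecomposable injective at $i$. Otherwise $G(P)=R'$.
Since $R'/R\cong\Bbbk$, the syzygy of $R'$ is stably isomorphic to
${\mathfrak m}=t\,G(\tau I_0)$, where $I_0$ is the simple injective. Both
$I_i$ and $\tau I_0$ are reduced and preinjective, so we are back in the
first case.
\end{proof}

We also need some numerical facts. Let $\delta=(2;1,1,1,1)$, and for
$x=(x_0;x_1,\dots,x_4)$ put
$$q(x)=\langle x,x\rangle=\sum_{i=1}^4\Big(\frac{x_0}2-x_i\Big)^2,\qquad
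\partial(x)=-\langle x,\delta\rangle
=\sum_{i=1}^4\Big(\frac{x_0}2-x_i\Big).$$
The defect $\partial$ is zero on regular representations and positive on
nonzero preinjective ones. The Coxeter transformation is
$\Phi x=(x_0+\partial(x);\,x_0-x_1,\dots,x_0-x_4)$, and
$\langle x,y\rangle=-\langle y,\Phi x\rangle$. The Cauchy-Schwarz
inequality and a direct calculation give
\begin{equation}\label{num}\tag{E6.1.1}
\partial(x)^2\leq4q(x),\qquad\Phi^2x=x+\partial(x)\delta,\qquad
\langle\Phi x,x\rangle=\partial(x)^2-q(x).
\end{equation}

\begin{proof}[Proof of Lemma \ref{e4}]
We may shift all $X_i$ by the same amount. By Lemma \ref{mcm}(3), we may
therefore assume that $X_i$ is represented by $G(N_i)$, where $N_i$ is
reduced and has no preprojective summand. By the hypothesis,
\eqref{stable} and Lemma \ref{mcm}(1), the nonzero $N_i$ form a brick set.
Write
$$N=\bigoplus N_i^{m_i}=N'\oplus N'',$$
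with $N'$ regular and $N''$ preinjective. There are no nonzero maps
between $N'$ and $N''$.

By Lemma \ref{mcm}(1,2),
$$\widehat h^0(M,M)=2\hom(N,N),\qquad
\widehat h^1(M,M)=\hom(\tau N,N)+\hom(N,\tau N).$$
The Auslander-Reiten formula and \eqref{num} give
\begin{align*}
\hom(N,\tau N)&=\hom^1(N,N)=\hom(N,N)-q(N),\\
\hom(\tau N,N)&=\langle\tau N,N\rangle+\hom^1(\tau N,N)
=\partial(N)^2-q(N)+\hom(N,\tau^2N).
\end{align*}

We claim that $\hom(N,\tau^2N)=\hom(N',N')$. The tubes of $Q$ have rank
one or two, so $\tau^2N'\cong N'$. Hence $\hom(N,\tau^2N')=\hom(N',N')$
and
$$\hom(N',\tau^2N'')=\hom(\tau^2N',\tau^2N'')=\hom(N',N'')=0.$$
If $N_i$ and $N_j$ are nonzero and preinjective, then \eqref{num} gives
$$\langle N_i,\tau^2N_j\rangle
=\langle N_i,N_j\rangle-\partial(N_i)\partial(N_j)\leq1-1=0.$$
The preinjective component is directed, so $\Hom(N_i,\tau^2N_j)$ and
$\Ext^1(N_i,\tau^2N_j)$ cannot both be nonzero. Therefore
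$\Hom(N_i,\tau^2N_j)=0$, and the claim follows.

Combining these formulas, we obtain
$$\widehat h^1(M,M)-\widehat h^0(M,M)=\partial(N)^2-2q(N)-\hom(N'',N'').$$
Two applications of the inequality in \eqref{num} give
$$\partial(N)^2-2q(N)\leq\tfrac12\partial(N)^2=\tfrac12\partial(N'')^2
\leq2q(N'')\leq2\hom(N'',N'').$$
Thus $\widehat h^1(M,M)-\widehat h^0(M,M)\leq\hom(N'',N'')\leq\sum m_i^2$.
\end{proof}

\end{document}
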